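# A Cayley–Hamilton proof of the Pelloni–Smith completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelloni and Smith gave conditions on the evolution equation $q_t+aSq=0$ under which the eigenfunctions of a two-point differential operator $S$ are complete. We give a short proof of their theorem under weaker hypotheses. Averaging a solution in time produces a function $f$ that is the sum of its Taylor series. The determinant trick then shows that $D(S)f=0$, where $D$ is the characteristic determinant of $S$. Factoring $D$ gives explicit finite sums of eigenfunctions converging to $f$. The proof uses no solution formula, resolvent estimate or eigenvalue asymptotics.

## 1. Introduction

### The theorem

Fix $n\ge2$. Let $B_1,\dots,B_n$ be linearly independent linear forms, with real coefficients, in the boundary values $u^{(j)}(0),u^{(j)}(1)$, $0\le j<n$. In $L^2=L^2[0,1]$ define
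$$
Su=(-i)^nu^{(n)},\qquad \operatorname{Dom}S=\{u\in H^n[0,1]:B_1u=\dots=B_nu=0\}.
$$
The closure of $\operatorname{Dom}S$ is $L^2$. A system is *complete* if its span is dense in $L^2$. A *root function* for $\mu$ is a nonzero element of some $\ker(S-\mu)^m$.

Let $\Pi$ be the initial-boundary value problem
$$
q_t+aSq=0\quad(0<t<T),\qquad q(0)=q_0,
$$
and let $\Pi'$ be the same problem with $-a$ in place of $a$. Let $B_l^*$ be the boundary forms of the adjoint $S^*$, and put $\omega=e^{2\pi i/n}$. The *PDE characteristic determinant* of [PS, Definition 2.1] is
$$
\Delta_{\rm PDE}(\rho)=\det\big[B_l^*(e^{-i\omega^{k-1}\rho x})\big]_{k,l=1}^n .
$$
The main theorem of Pelloni and Smith is the following.

> **Theorem** [PS, Theorem 2.6]. Let $a=\pm i$, and suppose that the zeros of $\Delta_{\rm PDE}$ are all simple. If $\Pi$ is well-posed and $\Pi'$ is well-conditioned, then the eigenfunctions of $S$ are complete.

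*Well-posed* means that there is a unique solution for each $q_0\in\operatorname{Dom}S$. *Well-conditioned* is a decay condition on certain meromorphic functions. Our proof does not use it.

### Earlier proofs

The proof in [PS] starts from a series representation of $q$, taken from [S1, Theorem 1.4] as corrected in [S2]. That representation rests on Fokas's transform method, a characterisation of well-posedness by decay in sectors, and a contour deformation. The proof then uses asymptotics for the zeros of $\Delta_{\rm PDE}$, and Sedletskii's theorems on minimal systems of exponentials, to identify the terms of the series as eigenfunctions.

The shortest alternative I know is to assemble the classical resolvent method of Keldysh [K] (see also [DS, Chapter XI]), as follows.

1. Turn well-posedness into a semigroup [EN, §II.6], and hence into a resolvent bound in a half-plane.
2. Write Green's function as a quotient of entire functions.
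3. Use its Laurent expansions to show that pairing with a vector orthogonal to all root functions removes the poles.
4. Bound the growth of the resulting entire quotient.
5. Apply the Phragmén–Lindelöf principle.
6. Relate the zeros of the determinant to the lengths of Jordan chains.

This route also makes no use of $\Pi'$. Completeness of root functions is further known for particular classes of boundary conditions, such as regular ones [L] and irregular separated ones [Sh].

### What is new

We allow any complex $a\ne0$ and a weak notion of solution. For $\varphi\in C_c^\infty(0,T)$ write $q[\varphi]=\int_0^T\varphi(t)q(t)\,dt$. A *solution* of $\Pi$ is a continuous map $q:[0,T]\to L^2$ with $q(0)=q_0$ such that
$$
q[\varphi]\in\operatorname{Dom}S,\qquad aS\,q[\varphi]=q[\varphi']\qquad\text{for all }\varphi\in C_c^\infty(0,T).\tag{1}
$$
Solutions in the sense of [PS] satisfy (1): multiply the equation and the boundary conditions by $\varphi$ and integrate in $t$.

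For $0\le j<n$ put
$$
e_{jk}(x)=\frac{i^{nk}x^{nk+j}}{(nk+j)!},\qquad y_j(x,\lambda)=\sum_{k\ge0}\lambda^ke_{jk}(x).
$$
The $y_j$ solve $(-i)^ny^{(n)}=\lambda y$, with $y_j^{(r)}(0)=\delta_{jr}$ for $0\le r<n$. The characteristic matrix and determinant of $S$ are
$$
M_{lj}(\lambda)=B_ly_j(\cdot,\lambda)=\sum_{k\ge0}\lambda^kB_le_{jk},\qquad D(\lambda)=\det M(\lambda).
$$

**Theorem A.** *Suppose $D\not\equiv0$. If $\Pi$ has a solution with initial value $q_0$ for some $T>0$, then $q_0$ lies in the closed span of the spaces $\ker(S-\mu)^{m(\mu)}$. Here $\mu$ runs over the zeros of $D$, and $m(\mu)$ is the order of the zero.*

**Theorem B.** *Suppose that the nonzero zeros of $\Delta_{\rm PDE}$ are simple, and that $\Pi$ has a solution for a dense set of $q_0\in L^2$.*

1. *The eigenfunctions of $S$, together with any root functions for the eigenvalue $0$, are complete.*
2. *The eigenfunctions alone are complete if $\ker S^2=\ker S$. This condition holds whenever $\Delta_{\rm PDE}$ vanishes at $0$ to order at most $n(n+1)/2$, and in particular when all its zeros are simple.*

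Theorem B contains the Pelloni–Smith theorem, and needs neither uniqueness nor any hypothesis on $\Pi'$. One might read the hypothesis of [PS] as referring only to the nonzero zeros. Section 4.2 shows that their statement then needs a proviso at $0$, which Theorem B supplies.

The main contribution is the proof, which needs none of the six steps listed above. Beyond calculus, linear algebra and Cauchy's estimates, it uses one textbook fact [T, Chapter VIII].

> **Hadamard's factorisation theorem** (special case). If $F\not\equiv0$ is entire and $|F(\lambda)|\le Ce^{C|\lambda|^{1/2}}$, then $F(\lambda)=c\lambda^m\prod_j(1-\lambda/\lambda_j)$ with $\sum_j|\lambda_j|^{-2/3}<\infty$. The product may be finite or empty.

Several ingredients have classical sources. Smoothing by averaging in time goes back to Gelfand and Gårding. Treating a differential operator of infinite order as an infinite product goes back to Ritt [R]. Root vectors are related to classes of smooth vectors, by resolvent methods, in [GG]. A different Cayley identity, for self-adjoint operators, appears in [KN]. I have not found the present argument in the literature.

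## 2. Proof of Theorem A

Write $\|u\|=\max_{0\le j<n}\sup_{[0,1]}|u^{(j)}|$. The forms $B_l$ are continuous in this norm. We use two classes of functions, in which the constants $C,R$ may depend on the function.

Let $\mathcal G$ be the space of $f\in\bigcap_k\operatorname{Dom}S^k\subset C^\infty[0,1]$ such that
$$
\|S^kf\|\le CR^k\,k!^{3/2}\qquad(k\ge0).\tag{2}
$$

Let $\mathcal E$ be the algebra of entire functions $F(\lambda)=\sum F_k\lambda^k$ with $|F(\lambda)|\le Ce^{C|\lambda|^{1/2}}$. This growth condition is equivalent to a bound
$$
|F_k|\le CR^k/k!^2.\tag{3}
$$
One direction is Cauchy's estimate on $|\lambda|=k^2$, and the other follows from $\sum s^{2k}/k!^2\le e^{2s}$ for $s\ge0$.

Since $n\ge2$, for $k\ge1$ we have
$$
\|e_{jk}\|\le\frac1{(2k-2)!}\le\frac{4^k}{k!^2}.\tag{4}
$$
Hence the entries of $M$, its cofactors and $D$ all belong to $\mathcal E$.

For $F\in\mathcal E$ and $f\in\mathcal G$ define
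$$
F(S)f=\sum_{k\ge0}F_kS^kf .
$$
By (2), (3) and $(j+k)!\le2^{j+k}j!\,k!$, there are constants $C',R'$ such that
$$
\sum_k|F_k|\,\|S^{j+k}f\|\le C'R'^{\,j}j!^{3/2}\qquad(j\ge0).
$$
So the series converges uniformly with all its derivatives, and $F(S)f\in\mathcal G$. For $G\in\mathcal E$, the same bound shows that the double series for $G(S)F(S)f$ converges absolutely. Therefore $G(S)F(S)=(GF)(S)$ on $\mathcal G$.

### Step 1. The initial value is a limit of elements of $\mathcal G$

Let $\theta(t)=e^{-1/t^2}$ for $t>0$, and $\theta(t)=0$ for $t\le0$. Fix $t>0$ and put $s=4/(9t^2)$. On the circle $|z-t|=t/2$ we have $|\arg z|\le\pi/6$ and $|z|\le3t/2$, so $\operatorname{Re}z^{-2}\ge s/2$. Cauchy's estimate gives
$$
|\theta^{(k)}(t)|\le k!\,(2/t)^ke^{-s/2}=3^kk!\,(s^ke^{-s})^{1/2}\le3^kk!^{3/2}.
$$
For $0<\varepsilon<T/2$ let $\varphi_\varepsilon(t)=c_\varepsilon\theta(t-\varepsilon)\theta(2\varepsilon-t)$, normalised to have integral $1$. By Leibniz's rule, $|\varphi_\varepsilon^{(k)}|\le c_\varepsilon6^kk!^{3/2}$.

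Put $f_\varepsilon=q[\varphi_\varepsilon]$. Since $q$ is continuous, $f_\varepsilon\to q_0$ in $L^2$ as $\varepsilon\to0$. By (1),
$$
S^kf_\varepsilon=a^{-k}q[\varphi_\varepsilon^{(k)}]\in\operatorname{Dom}S\qquad(k\ge0),
$$
which gives a bound of the form (2) in the $L^2$ norm.

To pass to $\|\cdot\|$, use $(k+1)!\le2^kk!$ and the inequality $\|u\|\le C(\|u\|_{L^2}+\|u^{(n)}\|_{L^2})$. The latter holds because $u$ is an $n$-fold integral of $u^{(n)}$ plus a polynomial of degree less than $n$, and all norms on such polynomials are equivalent. Thus $f_\varepsilon\in\mathcal G$.

### Step 2. Cayley–Hamilton: $D(S)f=0$ for every $f\in\mathcal G$

The Taylor polynomial of $f$ at $0$ of degree $nk-1$ differs from $f$ on $[0,1]$ by at most $\|S^kf\|/(nk)!$. This tends to $0$ by (2), since $(nk)!\ge k!^2$. So $f$ is the sum of its Taylor series:
$$
f=\sum_{j=0}^{n-1}\sum_{k\ge0}(S^kf)^{(j)}(0)\,e_{jk}.\tag{5}
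$$
By (2) and (4) the series converges absolutely in $\|\cdot\|$, so we may apply $B_l$ term by term. Since $B_lf=0$, we get
$$
\sum_{j=0}^{n-1}\big(M_{lj}(S)f\big)^{(j)}(0)=0\qquad\text{for all }f\in\mathcal G,\ 1\le l\le n.\tag{6}
$$
Let $\widetilde M$ be the adjugate of $M$, so that $\sum_l\widetilde M_{rl}M_{lj}=\delta_{rj}D$. In the $l$-th identity (6), replace $f$ by $\widetilde M_{rl}(S)S^kf$, and sum over $l$. The result is
$$
\big(S^kD(S)f\big)^{(r)}(0)=0\qquad(k\ge0,\ 0\le r<n).
$$
Now (5), applied to $D(S)f\in\mathcal G$, gives $D(S)f=0$.

### Step 3. Factor $D$

By Hadamard's theorem, $D=P_NE_N$, where
$$
P_N(\lambda)=c\lambda^m\prod_{j\le N}\Big(1-\frac\lambda{\lambda_j}\Big),\qquad E_N(\lambda)=\prod_{j>N}\Big(1-\frac\lambda{\lambda_j}\Big),
$$
and $\eta_N=\sum_{j>N}|\lambda_j|^{-2/3}\to0$. The entire function $E_N=D/P_N$ belongs to $\mathcal E$, because $P_N$ is a polynomial.

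Let $f\in\mathcal G$. By Step 2, $P_N(S)E_N(S)f=0$. The kernel of a product of pairwise coprime polynomials in a linear map is the sum of their kernels. Hence $E_N(S)f$ is a finite sum of elements of the spaces $\ker(S-\mu)^{m(\mu)}$.

The constant term of $E_N$ is $1$. Its $k$-th Taylor coefficient has modulus at most
$$
\sum_{N<j_1<\dots<j_k}|\lambda_{j_1}\cdots\lambda_{j_k}|^{-1}
\le\Big(\sum_{N<j_1<\dots<j_k}|\lambda_{j_1}\cdots\lambda_{j_k}|^{-2/3}\Big)^{3/2}
\le\Big(\frac{\eta_N^k}{k!}\Big)^{3/2}.
$$
The factorial cancels the one in (2), leaving a geometric series:
$$
\|E_N(S)f-f\|\le C\sum_{k\ge1}\big(R\eta_N^{3/2}\big)^k\longrightarrow0\qquad(N\to\infty).
$$
Together with Step 1, this gives
$$
q_0=\lim_{\varepsilon\to0}\ \lim_{N\to\infty}E_N(S)f_\varepsilon\qquad\text{in }L^2,\tag{7}
$$
which proves Theorem A. ∎

## 3. Proof of Theorem B

It remains to translate the hypothesis on $\Delta_{\rm PDE}$ into one on $D$. This is the classical duality between a boundary problem and its adjoint, and we include the linear algebra.

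**Lemma.** *$\Delta_{\rm PDE}(\rho)=c\,\rho^{n(n-1)/2}D(\rho^n)$ for a constant $c\neq0$.*

*Proof.* Write $\vec u=(u,\dots,u^{(n-1)})^{\mathsf T}$, and write the boundary forms as $A_0\vec u(0)+A_1\vec u(1)$. Let $W$ be the matrix with columns $\vec y_j(1,\rho^n)$. Then $M(\rho^n)=A_0+A_1W$.

Let the columns of $\binom{X_0}{X_1}$ be a real basis of the kernel of $(A_0\ A_1)$. Choose $K_0,K_1$ with $K_0X_0+K_1X_1=I$. Then
$$
\begin{pmatrix}K_0&K_1\\A_0&A_1\end{pmatrix}
\begin{pmatrix}X_0&I\\X_1&W\end{pmatrix}
=\begin{pmatrix}I&*\\0&M(\rho^n)\end{pmatrix}.
$$
The first factor is constant and has trivial kernel. So $\det(X_1-WX_0)$ is a nonzero constant times $D(\rho^n)$.

Integration by parts gives
$$
\int_0^1\big(u^{(n)}v-(-1)^nuv^{(n)}\big)\,dx=\big[\vec v^{\,\mathsf T}J\vec u\,\big]_0^1,
$$
where $J$ is antidiagonal with entries $\pm1$. The adjoint boundary forms may therefore be taken to be the entries of the row vector
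$$
\vec v(1)^{\mathsf T}JX_1-\vec v(0)^{\mathsf T}JX_0 .
$$
Any other choice multiplies $\Delta_{\rm PDE}$ by a nonzero constant.

For $u=y_j(\cdot,\rho^n)$ and $v=v_k=e^{-i\omega^{k-1}\rho x}$ the integrand vanishes. Hence $\vec v_k(0)^{\mathsf T}J=\vec v_k(1)^{\mathsf T}JW$, and the $k$-th row of the matrix defining $\Delta_{\rm PDE}$ is
$$
\vec v_k(1)^{\mathsf T}J(X_1-WX_0).
$$
Finally, by Vandermonde's formula and $\sum_k\omega^{k-1}=0$, the matrix with rows $\vec v_k(1)^{\mathsf T}$ has determinant equal to a nonzero constant times $\rho^{n(n-1)/2}$. ∎

*Proof of Theorem B.* By the Lemma, $D\not\equiv0$ and its nonzero zeros are simple. Theorem A now gives part 1. If $\ker S^2=\ker S$, every root function for $0$ is an eigenfunction, so the eigenfunctions are complete.

Suppose that $\Delta_{\rm PDE}$ vanishes at $0$ to order at most $n(n+1)/2$. By the Lemma, $D(0)$ and $D'(0)$ are not both zero. Any $f\in\ker S^2$ lies in $\mathcal G$, so Step 2 gives $D(0)f+D'(0)Sf=0$. Applying $S$ gives $D(0)Sf=0$. Together these force $Sf=0$. ∎

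This completes the proof of the Pelloni–Smith theorem.

## 4. Two complements

Neither of the following is needed for the proof above.

### 4.1. The adjoint system

The introduction of [PS] describes the theorem as giving a complete biorthogonal system of eigenfunctions of $S$ and $S^*$. This version also follows from (7).

**Corollary.** *Suppose that the nonzero zeros of $\Delta_{\rm PDE}$ are simple, that $\ker S^2=\ker S$, and that $\Pi$ has a solution for every $q_0\in\operatorname{Dom}S$. Then the eigenfunctions of $S$ and $S^*$ can be chosen biorthogonal, and both systems are complete.*

*Proof.* Fix $z$ with $D(z)\ne0$. By variation of constants, $S-z$ has a compact inverse. So $V_\mu=\ker(S-\mu)$ and $V_\mu^*=\ker(S^*-\bar\mu)$ have the same finite dimension. Also $V_\nu\perp V_\mu^*$ for $\nu\ne\mu$.

An element of $V_\mu^*$ orthogonal to $V_\mu$ is thus orthogonal to every eigenfunction of $S$, and vanishes by Theorem B. Hence $V_\mu$ and $V_\mu^*$ have dual bases, and together these form a biorthogonal system.

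Now let $g$ be orthogonal to every $V_\mu^*$, and let $q$ be a solution with $q_0=(S-z)^{-1}g$. For $0\ne\chi\in V_\mu^*$ put $h(t)=\langle q(t),\chi\rangle$. Then $h(0)=\langle g,\chi\rangle/(\mu-z)=0$, and (1) gives $h'=-a\mu h$ in the sense of distributions. So $h=0$, and
$$
\langle E_N(S)f_\varepsilon,\chi\rangle=E_N(\mu)\langle f_\varepsilon,\chi\rangle=0 .
$$
Since $E_N(S)f_\varepsilon$ is a finite sum of eigenfunctions, biorthogonality shows that it is zero. By (7), $q_0=0$, and so $g=0$. ∎

### 4.2. A condition at the origin is necessary

By the Lemma, $\Delta_{\rm PDE}$ always vanishes at $0$ to order at least $n(n-1)/2$. It is therefore natural to require only the nonzero zeros to be simple. The following example shows that this does not suffice for completeness of the eigenfunctions alone, even when $\Pi$ and $\Pi'$ are both well-posed and well-conditioned.

Take $Su=-u''$ with
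$$
u'(0)=0,\qquad u'(1)-2u(1)+2u(0)=0 .
$$
The adjoint forms are $v'(0)-2v(1)$ and $v'(1)-2v(1)$. With $z=\rho/2$,
$$
\Delta_{\rm PDE}(\rho)=2i\rho D(\rho^2),\qquad D(\rho^2)=\rho\sin\rho+2\cos\rho-2=4\sin z\,(z\cos z-\sin z).
$$

*The nonzero zeros are simple.* The factors $\sin z$ and $z\cos z-\sin z$ have no common nonzero root, and the second has derivative $-z\sin z$. The roots of $\tan z=z$ are real, because their squares are eigenvalues of the nonnegative self-adjoint problem $-w''=z^2w$, $w(0)=0$, $w'(1)=w(1)$. So the nonzero zeros are simple real numbers $\pm\rho_k$, with $\rho_k=k\pi+O(1/k)$ for $k\ge2$.

*The eigenfunctions are incomplete.* They are the multiples of $1$ and of $\cos\rho_kx$. All are orthogonal to $2x-1$, since this function has mean zero and
$$
\int_0^1(2x-1)\cos\rho x\,dx=\frac{D(\rho^2)}{\rho^2}.
$$
The missing root function is $x^2\in\operatorname{Dom}S$, which satisfies $Sx^2=-2$.

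*Both problems are well-posed.* Bari's theorem says that a minimal sequence quadratically close to a Riesz basis is itself a Riesz basis [GK, Chapter VI, §2]. The sequence $1,x^2,\cos\rho_2x,\cos\rho_3x,\dots$ is minimal, as the spectral projections of $S$ show. It is quadratically close to $(\cos k\pi x)_{k\ge0}$, so it is a Riesz basis.

In this basis $S$ is the direct sum of a $2\times2$ nilpotent block and a real diagonal operator. Thus $iS$ generates a strongly continuous group. For $a=\pm i$ and each $q_0\in\operatorname{Dom}S$ there is therefore a unique solution in $C([0,T];H^2)\cap C^1([0,T];L^2)$.

*Both problems are well-conditioned.* The condition is that $\zeta^\pm/\Delta_{\rm PDE}\to0$ in certain sectors, away from the zeros of $\Delta_{\rm PDE}$ [PS, Definitions 2.4–2.5]. In this example each of the entire functions $\zeta^+,\zeta^-$ is a sum of terms
$$
p(\rho)\,B_l^*(e^{i\sigma\rho x})\int_0^1e^{-i\sigma\rho x}q_0(x)\,dx,\qquad \sigma=\pm1,
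$$
where $p$ is a polynomial of degree at most $1$.

Put $m_\sigma=\max(1,|e^{i\sigma\rho}|)$. The second factor is $O(|\rho|m_\sigma)$. The third is $O(m_{-\sigma}/|\rho|)$, by one integration by parts. Hence $\zeta^\pm=O(|\rho|e^{|\operatorname{Im}\rho|})$.

On the other hand, $|\Delta_{\rm PDE}(\rho)|\ge c|\rho|^2e^{|\operatorname{Im}\rho|}$ for large $\rho$ bounded away from the zeros. The ratios are therefore $O(1/|\rho|)$ in every direction.

## References

[DS] N. Dunford and J. T. Schwartz, *Linear Operators, Part II*, Interscience, 1963.

[EN] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[GG] M. L. Gorbachuk and V. I. Gorbachuk, On completeness of the set of root vectors for unbounded operators, *Methods Funct. Anal. Topology* 12 (2006), 353–362.

[GK] I. C. Gohberg and M. G. Krein, *Introduction to the Theory of Linear Nonselfadjoint Operators*, Amer. Math. Soc., 1969.

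[K] M. V. Keldysh, On the completeness of the eigenfunctions of some classes of non-selfadjoint linear operators, *Uspekhi Mat. Nauk* 26:4 (1971), 15–41.

[KN] A. V. Kiselev and S. N. Naboko, On Cayley identity for self-adjoint operators in Hilbert spaces, arXiv:1112.3001.

[L] J. Locker, *Spectral Theory of Non-Self-Adjoint Two-Point Differential Operators*, Amer. Math. Soc., 2000.

[PS] B. Pelloni and D. A. Smith, Spectral theory of some non-selfadjoint linear differential operators, *Proc. R. Soc. A* 469 (2013), 20130019; arXiv:1205.4567. Numbering follows the arXiv version.

[R] J. F. Ritt, On a general class of linear homogeneous differential equations of infinite order with constant coefficients, *Trans. Amer. Math. Soc.* 18 (1917), 27–49.

[S1] D. A. Smith, Well-posed two-point initial-boundary value problems with arbitrary boundary conditions, *Math. Proc. Cambridge Philos. Soc.* 152 (2012), 473–496; arXiv:1104.5571.

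[S2] D. A. Smith, Well-posedness and conditioning of 3rd and higher order two-point initial-boundary value problems, arXiv:1212.5466.

[Sh] A. A. Shkalikov, The completeness of eigenfunctions and associated functions of an ordinary differential operator with irregular-separated boundary conditions, *Funct. Anal. Appl.* 10 (1976), 305–316.

[T] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.
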